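# Theta functions as a dual basis: a short construction of the mirror to a log Calabi–Yau surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Gross, Hacking and Keel that the Gromov–Witten theory of a Looijenga pair defines a formal smoothing of the $n$-vertex. We define theta functions as the basis dual to a family of coefficient functionals, so they obey wall-crossing and multiply associatively from the start. Broken lines appear when one solves for their coefficients. No schemes are glued. We also obtain the extension over boundary strata, and a proof of Looijenga's conjecture without convergence estimates.

## Introduction

### 0.1. The main theorems

Fix an algebraically closed field $\Bbbk$ of characteristic zero and a *Looijenga pair* $(Y,D)$. Thus $Y$ is a smooth rational projective surface and $D=D_1+\dots+D_n$ is an anticanonical cycle of rational curves. Gross, Hacking and Keel [GHK] attach to the pair a set $B(\mathbb Z)$ of tropical points and a rule for multiplying symbols $\vartheta_q$, $q\in B(\mathbb Z)$. The rule, recalled as (1.4) below, is determined by relative Gromov–Witten invariants of rational curves meeting $D$ once. Their main theorem says that it smooths the $n$-vertex.

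The *$n$-vertex* $\mathbb V_n$ consists of $n$ planes glued cyclically along their axes:
$$\Bbbk[\mathbb V_n]=\{(F_i)\in\Bbbk[s,t]^{\mathbb Z/n} : F_i(0,t)=F_{i+1}(t,0)\}.$$
For $n\ge3$ this is the cycle of coordinate planes in $\mathbb A^n$. For $n=2$ it is $y^2=x_1^2x_2^2$, with $y=(st,-st)$. For $n=1$ it is $xyz=x^2+z^3$, with $(x,y,z)=(s^2t,s+t,st)$.

Choose a strictly convex rational polyhedral cone $\sigma_P\subset A_1(Y,\mathbb R)$ containing all effective classes, and let $P$ be its monoid of lattice points. Let $R=\Bbbk[P]$, with maximal monomial ideal $\mathfrak m$ and $\mathfrak m$-adic completion $\widehat R$. We identify monomial ideals with subsets of $P$. For such an ideal $I$, put
$$R_I=R/I,\qquad A_I=\bigoplus_{q\in B(\mathbb Z)}R_I\,\vartheta_q .$$
The torus $T^D=\mathbb G_m^n$ acts on $z^C\in R$ with weight $(C\cdot D_i)_i$.

For a flat family of affine surfaces $\operatorname{Spec}A$, let $\operatorname{Jac}(A)$ be the second Fitting ideal of the relative differentials. It defines the relative singular locus, and it commutes with localization and base change.

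**Theorem 0.1** ([GHK, Theorem 0.1]).

1. *For every monomial ideal $I$ with $\sqrt I=\mathfrak m$, rule (1.4) makes $A_I$ a finitely generated commutative $R_I$-algebra. The morphism $\operatorname{Spec}A_I\to\operatorname{Spec}R_I$ is flat and $T^D$-equivariant, with closed fibre $\mathbb V_n$. These morphisms form a formal flat family over $\operatorname{Spf}\widehat R$.*
2. *The generic fibre of this family is smooth in the sense of [GHK, Definition 4.2]: some nonzero $g\in\widehat R$ lies in $\operatorname{Jac}(A_I)$ for every such $I$.*

Broken lines originate in [G]. Carl, Pumperla and Siebert [CPS] proved that sums of broken lines obey wall-crossing. In [GHK] this is combined with the tropical vertex theorem [GPS] to put functions on a glued deformation of $\mathbb V_n\setminus\{0\}$, and the functions are then used to fill in the vertex. That framework is generalized in [GHS], and the quantum version [B] follows the same reductions. Mirror algebras in all dimensions have since been built from punctured Gromov–Witten theory [GS] and, for affine varieties, from non-archimedean geometry [KY]. The only earlier proof of part (2) for arbitrary pairs that we know is the original one.

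We prove Theorem 0.1 in §§1–4. The two other main results of [GHK] then follow quickly.

**Theorem 0.2** ([GHK, Theorem 0.2]). *There is a smallest radical monomial ideal $J\subset R$ with the following property: whenever $\sqrt I\supset J$, rule (1.4) is finite modulo $I$ and makes $A_I$ an algebra generated by a fixed set of $\max(n,3)$ theta functions. So the family extends equivariantly over the $J$-adic completion of $R$, embedded in $\mathbb A^{\max(n,3)}$.*

*If $(D_i\cdot D_j)$ is not negative semi-definite, then $J=0$. In general $V(J)$ contains the stratum of each face of $\sigma_P$ that omits some $[D_i]$.*

**Theorem 0.3** ([GHK, Theorem 0.5]). *If $\Bbbk=\mathbb C$ and $D$ is negative definite, then the cusp dual to the one obtained by contracting $D$ is smoothable.*

Looijenga [L] conjectured this and proved the converse. Engel [E] gave a second proof, based on the criterion of Friedman and Miranda [FM].

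### 0.2. Outline of the proof

After a toric blowup, all monomials lie in a single lattice and the walls lie in a plane. This is the step called pushing the singularities to infinity in [GHK]; see also [AG]. In our coordinates it is the one identity (2.3).

The main change comes next. It is known that the coefficient of $\vartheta_q$ in a function can be read off in a chamber next to $q$ ([GHK, Theorem 2.34], [GHKK, §6]). We make this the *definition* of $\vartheta_q$. Existence is then the inversion of a unipotent map, and following one coefficient backwards across the walls gives the broken line formula. This replaces the theorem of [CPS], the gluing, and the extension across the vertex. The $T^D$-grading gives the finiteness statements and handles toric blowups for all $n$ at once.

For smoothness we follow [GHK] in working near the Gross–Siebert locus, comparing with a Mumford degeneration at the vertex, and using a discriminant elsewhere. Here the comparison map is just the expansion of theta functions in one chamber.

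No result of [GHK] is assumed. Apart from textbook facts and the foundations of relative Gromov–Witten theory [Li], Theorem 0.1 uses two results of [GPS], both also used in [GHK]: the multiple cover formula in Lemma 2.1, and Theorem 2.2. Lemmas 1.1 and 1.2 are known ([GHK, Proposition 1.3], [GPS, §4]), and we include short proofs along the known lines.

## 1. Basics

### 1.1. Toric models

A *toric blowup* is a composition of blowups at nodes of the boundary, the new boundary being the reduced preimage. A *toric model* is a composition $p\colon Y\to\bar Y$ of blowups at smooth points of the boundary, starting from a smooth projective toric pair, the new boundary being the strict transform.

**Lemma 1.1.** *Some toric blowup of $(Y,D)$ has a toric model.*

*Proof.* Blowups of the two kinds commute, and any two toric blowups are dominated by a third. By adjunction, contracting a $(-1)$-curve undoes a blowup of one of the two kinds. So we may blow up nodes and contract $(-1)$-curves at will.

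First contract to $\mathbb P^2$ or $\mathbb F_e$. Then $D^2\ge8$ and there is at most one negative curve. Hence after blowing up at most two nodes we have $n\ge3$ and, say, $D_1^2\ge0$. Blow up nodes until $D_1^2=0$. Now $D_1$ is a fibre of a ruling, $D_2$ and $D_n$ are sections, and the other components are vertical.

Contract until the ruling is a $\mathbb P^1$-bundle. The cycle then consists of two sections and one or two fibres. If there is only one, blow up the point where the sections meet and contract the strict transform of the fibre through it. We end with two disjoint sections and two fibres, which form a toric boundary. ∎

### 1.2. The tropicalization

Glue quadrants $\sigma_i=\langle v_i,v_{i+1}\rangle$, one for each node of $D$, cyclically along the rays $\rho_i=\mathbb R_{\ge0}v_i$. Call the result $B$, and its set of lattice points $B(\mathbb Z)$. Put $d_i=D_i^2$ if $n\ge2$, and $d_1=D^2-2$ if $n=1$. The relations $v_{i-1}+d_iv_i+v_{i+1}=0$ give $B\setminus\{0\}$ an integral linear structure. For $n\le2$, read the indices on its universal cover.

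A *monomial on $\sigma_i$* is an expression $z^Cx^m=z^Cx_i^ax_{i+1}^b$. Its *class* is $C\in A_1(Y)$ and its *direction* is $m=av_i+bv_{i+1}$, with $a,b\in\mathbb Z$. Monomials are transported across $\rho_i$ by
$$x_{i-1}x_{i+1}=z^{[D_i]}x_i^{-d_i}.\tag{1.1}$$
The *weight* of $z^Cx^m$ is $w(C)+w(m)\in\mathbb Z^n$, where $w(C)=\sum(C\cdot D_i)e_i$ and $w(v_i)=e_i$. Relation (1.1) is homogeneous. The map $w\colon B(\mathbb Z)\to\mathbb N^n$ has finite fibres, and is injective if $n\ge3$.

A toric blowup $\pi\colon Y'\to Y$ subdivides the cones and leaves $B$ unchanged. The substitution $z^C\mapsto z^{\pi_*C}$ turns the transport rule for $Y'$ into that for $Y$, as one checks for a single blowup. The exceptional curves are boundary components with nondegenerate intersection matrix. Hence:

$(\dagger)$ *A class $C\in A_1(Y')$ is determined by $\pi_*C$ and its weight.*

### 1.3. The canonical scattering diagram

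Let $\mathfrak d=\mathbb R_{\ge0}u$ be a rational ray, with $u$ primitive. On some toric blowup $\tilde Y$, with at least three boundary components, it corresponds to a component $D_{\mathfrak d}$. Let $F$ be the union of the other components.

Let $\beta\in A_1(\tilde Y)$ have degree $k_\beta>0$ on $D_{\mathfrak d}$ and degree zero on the other components. Let $N_\beta$ be the virtual number of genus zero stable maps of class $\beta$ to $\tilde Y\setminus F$, relative to $D_{\mathfrak d}\setminus F$, with a single contact point. The image of such a map is a complete curve meeting the boundary in one point.

**Lemma 1.2.** *This moduli space is proper, also in a family of pairs. Hence $N_\beta$ is defined and is deformation invariant.*

*Proof.* It is open in the proper space of relative maps to $(\tilde Y,D_{\mathfrak d})$. So let $f\colon\Gamma\to\tilde Y$ be a limit of such maps over a discrete valuation ring. We must show that $f$ avoids $F$.

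Suppose $V$ is a connected component of the preimage of a boundary component $\tilde D_j$, and $f(V)$ is a point. The Stein factorization of the family is a surface, so the preimage in it of the Cartier divisor $\tilde D_j$ has no isolated point. Thus $V$ contains a limit of points mapping to $\tilde D_j$. It follows that $\tilde D_j=D_{\mathfrak d}$ and that $V$ contains the marked point.

Let $\Gamma_1$ be a connected component of the preimage of the boundary. As $\Gamma$ has genus zero, $f|_{\Gamma_1}$ lifts to the infinite chain of rational curves covering the boundary. The first and last members of the chain that meet the image are not contained in it, so each yields a set $V$ as above. They are therefore the same member, a lift of $D_{\mathfrak d}$. So $f(\Gamma_1)$ misses $F$. ∎

Write $\beta$ also for its image in $A_1(Y)$, and call this an *$\mathbb A^1$-class* if $N_\beta\ne0$. It is then effective, and it is nonzero because $w(\beta)=k_\beta w(u)$. Attach to $\mathfrak d$ the series of weight zero
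$$f_{\mathfrak d}=\exp\sum_\beta k_\beta N_\beta\,z^\beta x^{-k_\beta u}.\tag{1.2}$$

### 1.4. Broken lines and the multiplication rule

Let $\nu$ be the primitive linear form that vanishes on $\mathfrak d$ and is positive on a given side. *Crossing $\mathfrak d$* from that side is the operation
$$z^Cx^m\longmapsto z^Cx^mf_{\mathfrak d}^{\langle\nu,m\rangle},\tag{1.3}$$
followed by the transport (1.1) if $\mathfrak d=\rho_i$.

A *broken line* for $q\in B(\mathbb Z)\setminus\{0\}$ with endpoint $Q$ is a path $(-\infty,0]\to B\setminus\{0\}$ ending at $Q$ and made of finitely many straight segments, subject to these conditions:

- Each segment lies in one cone, carries a term $cz^Cx^m$ with $c\ne0$, and is travelled with velocity $-m$.
- The first segment carries $x^q$.
- At each junction the path crosses a rational ray, and the new term is a term of the image of the old one under crossing. Away from the $\rho_i$, it must differ from the old one.

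At a junction $\langle\nu,m\rangle>0$. So every term has weight $w(q)$ and has class in the monoid $P_0$ generated by the $[D_i]$ and the $\mathbb A^1$-classes. All classes in $P_0$ are effective.

Call $Q$ *generic* if it lies on no rational ray. For such $Q$, let $\operatorname{Lift}_Q(q)$ be the sum of the final terms of all broken lines for $q$ ending at $Q$, and put $\operatorname{Lift}_Q(0)=1$. The multiplication rule of [GHK, Theorem 2.34] is
$$\vartheta_{q_1}\vartheta_{q_2}=\sum_{q,C}N_{q_1q_2}^{q,C}\,z^C\vartheta_q .\tag{1.4}$$
Here $N_{q_1q_2}^{q,C}$ is the coefficient of $z^Cx^q$ in $\operatorname{Lift}_Q(q_1)\operatorname{Lift}_Q(q_2)$, for generic $Q$ sufficiently near $q$. We will show that this number is well defined. It vanishes unless
$$C\in P_0\quad\text{and}\quad w(C)+w(q)=w(q_1)+w(q_2).\tag{1.5}$$

For a toric blowup $\pi\colon Y'\to Y$, the map $\pi_*$ carries the series $f_{\mathfrak d}$ of $Y'$ to those of $Y$. By $(\dagger)$ it merges no terms. So the two pairs have the same broken lines, and rule (1.4) for $Y$ is obtained from the rule for $Y'$ by applying $\pi_*$ term by term.

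## 2. The diagram in a toric model

In this section and in §3.1, assume that $Y$ has a toric model $p\colon Y\to\bar Y$. In particular $n\ge3$.

### 2.1. One lattice of monomials

Let $m_1,\dots,m_n\in M\cong\mathbb Z^2$ generate the rays of the fan of $\bar Y$. Identify $B$ with $M_{\mathbb R}$ by the piecewise linear map $v_i\mapsto m_i$. Let $E_{ij}$ be the classes of the total transforms of the exceptional curves over $\bar D_i$, and let $\ell$ be their total number. Put $a(C)=(C\cdot E_{ij})\in\mathbb Z^\ell$, so that $C=p^*p_*C-\sum a_{ij}(C)E_{ij}$.

The standard sequence $0\to A_1(\bar Y)\to\mathbb Z^n\to M\to0$ gives an exact sequence
$$0\to A_1(Y)\xrightarrow{(w,a)}\mathbb Z^n\oplus\mathbb Z^\ell\xrightarrow{\ r\ }M\to0,\qquad r(e_i)=r(e_{ij})=m_i .$$
Regard the middle lattice as the group of Laurent monomials in variables $x_i,\tau_{ij}$, and set
$$z^C=\prod_ix_i^{C\cdot D_i}\prod_{i,j}\tau_{ij}^{C\cdot E_{ij}}.\tag{2.1}$$

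Since $m_i,m_{i+1}$ is a basis of $M$, this identifies the monomials on each $\sigma_i$ with *all* Laurent monomials in $x,\tau$. The direction of a monomial $\mu$ is $r(\mu)$, and its weight is its exponent in $x$. Every monomial is uniquely $z^Cx^q$ with $q\in B(\mathbb Z)$, where $x^q$ is formed in a cone containing $q$. In particular,
$$b_{ij}:=z^{E_{ij}}=x_i\tau_{ij}^{-1},\qquad z^{[D_i]}x_i^{-d_i}=x_{i-1}x_{i+1}\prod_j\tau_{ij},\qquad z^\beta x^{-k_\beta u}=\tau^{a(\beta)}.\tag{2.2}$$

Moving the centres of $p$ along the $\bar D_i$ gives a smooth family of pairs over a torus. We will use the following fact.

$(*)$ *If $\gamma\ne0$ and $w(\gamma)=0$, then $\mathcal O(\gamma)|_D$ is nontrivial for general centres.*

Indeed, some $\gamma\cdot E_{ij}$ is nonzero. Moving that centre by $s\in\mathbb G_m$ multiplies $\mathcal O(\gamma)|_D\in\operatorname{Pic}^0D=\mathbb G_m$ by $s^{\pm\gamma\cdot E_{ij}}$.

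**Lemma 2.1.** *An $\mathbb A^1$-class $\beta$ either has $a(\beta)\ge0$ or equals some $kE_{ij}$. Moreover $N_{kE_{ij}}=(-1)^{k-1}/k^2$.*

*Proof.* By Lemma 1.2 we may take the centres general. If $\beta\cdot E_{ij}<0$, a curve counted by $N_\beta$ contains $E_{ij}$. Its only boundary point is then $E_{ij}\cap D_i$. So $\beta-k_\beta E_{ij}$ restricts trivially to $D$, and it vanishes by $(*)$. The last assertion is the formula for multiple covers of a $(-1)$-curve meeting the boundary once [GPS, Proposition 6.1]. ∎

### 2.2. The connection with the tropical vertex

Put $g_{\mathfrak d}=\exp\sum k_\beta N_\beta\tau^{a(\beta)}$, summing over the classes for $\mathfrak d$ with $a(\beta)\ge0$. By Lemma 2.1 and (2.2), $f_{\mathfrak d}=g_{\mathfrak d}$ unless $\mathfrak d=\rho_i$, and $f_{\rho_i}=g_{\rho_i}\prod_j(1+\tau_{ij}^{-1})$. Define
$$\bar f_{\rho_i}=g_{\rho_i}\prod_j(1+\tau_{ij}),\qquad \bar f_{\mathfrak d}=g_{\mathfrak d}\ \text{ for all other rays}.$$
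These series lie in $1+(\tau)\subset\Bbbk[[\tau]]$. A monomial $\tau^a\neq1$ can occur in $g_{\mathfrak d}$ only if $\mathfrak d$ passes through $-r(\tau^a)$. So modulo any power of $(\tau)$, only finitely many $\bar f_{\mathfrak d}$ differ from $1$.

By (2.2),
$$z^{[D_i]}x_i^{-d_i}f_{\rho_i}=x_{i-1}x_{i+1}\bar f_{\rho_i}.\tag{2.3}$$
Thus crossing $\rho_i$ from $\sigma_{i-1}$ fixes $x_i$ and all $z^C$, and sends $x_{i-1}$ to $x_{i-1}\bar f_{\rho_i}$. The same holds from the other side with $x_{i+1}$. Hence for *every* ray, crossing is the automorphism
$$\mu\longmapsto\mu\,\bar f_{\mathfrak d}^{\langle\nu,r(\mu)\rangle}\tag{2.4}$$
of the single ring $\mathbb T=\Bbbk[[\tau]][\tau_{ij}^{-1},x_i^{\pm1}]$, with $\nu$ now a linear form on $M$. In particular, broken lines in $B$ are the same as broken lines in the plane $M_{\mathbb R}$ for (2.4).

**Theorem 2.2** ([GPS, Theorem 5.4 and §5.7]). *The composition of the automorphisms (2.4) along a loop around the origin is the identity.*

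In [GPS] this is stated over $\mathbb C[M][[t_{ij}]]$, with $\tau_{ij}=t_{ij}y^{m_i}$, for general centres, and with the rays reflected through the origin. It says that the $g_{\mathfrak d}$ are the outgoing functions which must be added to the incoming rays $(\rho_i,\prod_j(1+\tau_{ij}))$ to make the loop trivial. Our form follows because the $N_\beta$ are rational deformation invariants, and $x_i\mapsto y^{m_i}$ is injective on each weight space of $\mathbb T$.

## 3. Theta functions

### 3.1. The dual basis

By Theorem 2.2, crossing the rays between two generic points gives an automorphism of $\mathbb T$ that does not depend on the path. Let $\Theta$ be the ring of families $F=(F_Q)$ of elements of $\mathbb T$, indexed by the generic points, that correspond under these automorphisms. Each evaluation $F\mapsto F_Q$ is an isomorphism $\Theta\to\mathbb T$. The $z^C$ are constant families. The *order* of a monomial is its total degree in $\tau$.

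Fix $F$ and a monomial $\mu$. The coefficient of $\mu$ in $F_Q$ jumps across only finitely many rays. It does not jump across a ray parallel to $r(\mu)$, because (2.4) preserves $\langle\nu,r(\cdot)\rangle$ and fixes the monomials on which this vanishes. So we may define
$$c_\mu(F)=\text{the coefficient of $\mu$ in $F_Q$, for generic $Q$ near $r(\mu)$}.$$
If $r(\mu)=0$, every generic $Q$ gives the same value.

**Lemma 3.1.** *The map $c\colon\Theta\to\mathbb T$, $c(F)=\sum_\mu c_\mu(F)\mu$, is bijective and commutes with multiplication by $z^C$. The elements*
$$\theta_q:=c^{-1}(x^q),\qquad q\in B(\mathbb Z),$$
*satisfy $\theta_{q,Q}\in x^q\cdot(1+(\tau))$.*

*Proof.* Identify $\Theta$ with $\mathbb T$ by one evaluation. Crossing a ray multiplies a monomial by an element of $1+(\tau)$. So $c$ preserves each complete module $\mu\,\Bbbk[[\tau]]$, and is the identity on its associated graded for the order. It is therefore bijective, with inverse of the same form. It commutes with $z^C$ because $r(z^C)=0$. ∎

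**Proposition 3.2.** *For generic $Q$ we have $\theta_{q,Q}=\operatorname{Lift}_Q(q)$, and each coefficient on the right is a finite sum.*

*Proof.* Clearly $\theta_0=1$, so let $q\ne0$. Fix $N$ and discard all terms of order greater than $N$. Only finitely many rays now matter, and $\theta_{q,Q}$ is constant on the chambers between them.

A monomial $\mu$ with $r(\mu)=0$ occurs on neither side. Its coefficient on the left is $c_\mu(\theta_q)=0$, and the direction of a broken line never vanishes.

So let $r(\mu)\ne0$. For any point $Q$ off the line $\mathbb R\,r(\mu)$, let $\Phi(Q,\mu)$ be the coefficient of $\mu$ in $\theta_q$ at $Q+\epsilon r(\mu)$, for small $\epsilon>0$. The half-line $Q+\mathbb R_{>0}\,r(\mu)$ misses the origin. It ends in a chamber whose closure contains $r(\mu)$, and there the coefficient of $\mu$ is $c_\mu(\theta_q)=\delta_{\mu,x^q}$. Adding up the jumps on the way gives
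$$\Phi(Q,\mu)=\delta_{\mu,x^q}+\sum_{Q'}\ \sum_{\mu'\ne\mu}\kappa(Q',\mu')\,\Phi(Q',\mu').\tag{3.1}$$
Here $Q'$ runs over the points where the half-line meets a ray. The number $\kappa(Q',\mu')$ is the coefficient of $\mu$ in the image of $\mu'$ under crossing that ray from the far side.

If $\kappa(Q',\mu')\ne0$, then $\langle\nu,r(\mu')\rangle=\langle\nu,r(\mu)\rangle>0$. So $\Phi(Q',\mu')$ is defined and is indeed the coefficient on the far side. Also $\mu'$ has smaller order than $\mu$, and monomials of negative order do not occur.

Repeated substitution in (3.1) therefore stops, with finitely many terms. Each term records a chain of segments, traced backwards from $Q$, that ends with a half-line carrying $x^q$. These chains are exactly the broken lines with final monomial $\mu$, and the product of the numbers $\kappa$ is the final coefficient. ∎

**Corollary 3.3.** *The numbers in (1.4) are well defined, vanish unless $a(C)\ge0$, and satisfy*
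$$\theta_{q_1}\theta_{q_2}=\sum_{q,C}N_{q_1q_2}^{q,C}\,z^C\theta_q .$$
*So rule (1.4) is commutative and associative, coefficient by coefficient, with unit $\vartheta_0$.*

*Proof.* By Lemma 3.1, each $F\in\Theta$ has the unique expansion $\sum c_{z^Cx^q}(F)\,z^C\theta_q$, convergent with respect to order. Apply this to $F=\theta_{q_1}\theta_{q_2}$, which involves no negative power of any $\tau_{ij}$, and use Proposition 3.2.

Both bracketings of a triple product give the expansion of $\theta_{q_1}\theta_{q_2}\theta_{q_3}$. Each coefficient is a finite sum by (1.5), since a class has only finitely many decompositions into two effective classes. ∎

### 3.2. The algebra structure

Now let $(Y,D)$ be arbitrary. Choose a toric blowup $\pi\colon Y'\to Y$ with a toric model $p\colon Y'\to\bar Y$. Let $\bar P$ be the monoid of lattice points in the Mori cone of $\bar Y$.

Take any strictly convex rational polyhedral cone containing the effective classes of $Y'$. Let $P'$ consist of its lattice points $C$ with $\pi_*C\in P$ and $p_*C\in\bar P$. Put $R'=\Bbbk[P']$, and let
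$$G=\{C\in P' : p_*C\ne0\}.$$
This is a prime ideal. The open torus orbit of $V(G)$ is the Gross–Siebert locus of [GHK]. We write $A'_{I'}$ for the modules attached to $Y'$ and $P'$.

**Lemma 3.4.**

1. *Given a weight $\lambda$ and $C_0\in A_1(Y)$, only finitely many $(C,q)\in P'\times B(\mathbb Z)$ have $\pi_*C=C_0$ and $w(C)+w(q)=\lambda$.*
2. *Given $N$, only finitely many $C\in P'\setminus G^N$ have $a(C)\ge0$.*

*Proof.* Choose a divisor $L'$ that is positive on $P'\setminus\{0\}$. It suffices to bound $L'\cdot C$.

(1) Write $L'=\pi^*L+\sum\alpha_iD'_i$. Moving a multiple of $\pi^*D$ from the first term to the second, we may assume all $\alpha_i\ge0$. Since $w(q)\ge0$, we get $L'\cdot C\le L\cdot C_0+\sum\alpha_i\lambda_i$.

(2) Write $C$ as a sum of elements of a fixed finite generating set of $P'$. Fewer than $N$ summands lie in $G$, so there are finitely many possibilities for $p_*C$. Since $a(C)\ge0$, we have $L'\cdot C\le L'\cdot p^*p_*C$. ∎

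By part (2) and Corollary 3.3, rule (1.4) makes each $A'_{G^N}$ an algebra. Also each $g_{\mathfrak d}$ is a polynomial modulo $G^N$. It is $1$ modulo $G$, because a nonzero class $-\sum a_{ij}E_{ij}$ with $a\ge0$ is not effective.

**Lemma 3.5.** *Rule (1.4) gives $A_{\mathfrak m}=\Bbbk[\mathbb V_n]$ and $A'_G=(R'/G)\otimes\Bbbk[\mathbb V_{n'}]$, where $n'$ is the length of the boundary of $Y'$.*

*Proof.* In both cases the ideal contains the boundary classes, and $f_{\mathfrak d}\equiv1$ for rays interior to a cone. So only straight half-lines within one cone contribute. For $Q\in\sigma_i$, this leaves $\operatorname{Lift}_Q(q)=\sum x^m$, summed over the points $m$ of the quadrant $\sigma_i$ that map to $q$. As $i$ varies we get a tuple of polynomials. These tuples are a basis of the coordinate ring of the vertex, and (1.4) expands their products in that basis. ∎

*Proof of Theorem 0.1(1).* Let $\sqrt I=\mathfrak m$ and put $I'=P'\cap\pi_*^{-1}(I)$. The set $P\setminus I$ is finite, so by Lemma 3.4(1) the weight spaces of $A'_{I'}$ are finite-dimensional. Hence (1.4) is finite modulo $I'$, and $A'_{I'}$ is an algebra by Corollary 3.3. By the end of §1.4,
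$$A_I=A'_{I'}\otimes_{R'/I'}R_I\tag{3.2}$$
is an algebra with multiplication (1.4).

It is free over $R_I$, hence flat. By (1.5) it is graded by weight, which gives the $T^D$-action. Its closed fibre is $\mathbb V_n$ by Lemma 3.5. It is finitely generated because $A_{\mathfrak m}$ is and $\mathfrak m$ is nilpotent in $R_I$. Compatibility as $I$ varies is clear from (1.4). ∎

## 4. Smoothness

Until the last step of this section, $D_i$, $v_i$ and weights refer to $Y'$. Write $R'_N=R'/G^N$ and $A'_N=A'_{G^N}$. By Lemma 3.5, the $\vartheta_i:=\vartheta_{v_i}$ generate each $A'_N$.

The inverse limits $\widehat R'$ and $\widehat A'$ are Noetherian and $G$-adically complete. The ring $\widehat R'$ is a domain, being the completion of $R'$ for the grading by an ample class on $\bar Y$. Let $\mathcal J=\varprojlim\operatorname{Jac}(A'_N)\subset\widehat A'$. This ideal surjects onto each $\operatorname{Jac}(A'_N)$.

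### 4.1. Away from the vertex

**Lemma 4.1.** *If a prime $\mathfrak q\subset\widehat A'$ contains $G$ but not $\vartheta_i$, then $\mathcal J\widehat A'_{\mathfrak q}$ contains the nonzero element $z^{[D_i]}\prod_{j\ne j'}(b_{ij}-b_{ij'})$ of $R'$.*

*Proof.* Put $h=z^{[D_i]}x_i^{-d_i}f_{\rho_i}$, which is a Laurent polynomial in $x_i$ modulo $G^N$. Let
$$U=R'_N[x_i^{\pm1},X_-,X_+]/(X_-X_+-h).$$

For $F\in\Theta$, let $F_\pm$ be the limits of $F_Q$ as $Q$ approaches $\rho_i$ from the two sides. Expand them in the monomials of the adjacent cones, as $F_\pm=\sum_dF_{\pm,d}\,x_{i\pm1}^d$. By (2.3), crossing $\rho_i$ says that
$$F_{\pm,-d}=h^dF_{\mp,d}\qquad(d\ge0).\tag{4.1}$$
For $F=\theta_q$, each monomial has class $C\in P'$ with $a(C)\ge0$, and is determined by $C$ through its weight. So $F_\pm$ are Laurent polynomials modulo $G^N$, by Lemma 3.4(2).

The ring $U$ has basis $1,X_-^d,X_+^d$ ($d>0$) over $R'_N[x_i^{\pm1}]$. Hence the two substitutions $X_\pm\mapsto x_{i\pm1}$, $X_\mp\mapsto h/x_{i\pm1}$ identify $U$ with the ring of pairs of Laurent polynomials satisfying (4.1). By Corollary 3.3 we obtain a homomorphism $A'_N\to U$. Modulo $G$ it is localization at $\vartheta_i$, by Lemma 3.5. Both rings are flat over $R'_N$ and $G$ is nilpotent, so $A'_N[\vartheta_i^{-1}]\cong U$.

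Now $\operatorname{Jac}(U)$ contains $h$ and $\partial h/\partial x_i$. Since $g_{\rho_i}$ is a unit, $h$ is a unit times $z^{[D_i]}\prod_j(x_i+b_{ij})$. So $\operatorname{Jac}(U)$ contains $z^{[D_i]}$ times the discriminant of this product. This holds for all $N$, and Krull's intersection theorem finishes the proof. ∎

### 4.2. At the vertex

Let $\mathfrak q_0=(G,\vartheta_1,\dots,\vartheta_{n'})\subset\widehat A'$. This is a prime ideal with quotient $R'/G$.

**Lemma 4.2.** *The ideal $\mathcal J\widehat A'_{\mathfrak q_0}$ contains a monomial of $R'$.*

*Proof.* Let $K=\Bbbk(b_{ij})$, the fraction field of $R'/G$. The ring $S=K[p^*\bar P]$ is a localization of $R'$. Consider
$$\mathcal M=\bigoplus_{q\in M}S\,x^q\subset K[x_1^{\pm1},\dots,x_{n'}^{\pm1}].$$
Ample divisors on $\bar Y$ have strictly convex support functions. Hence $x^{q_1}x^{q_2}=z^{p^*\bar C}x^{q_1+q_2}$ with $\bar C\in\bar P$, and $\bar C=0$ exactly when $q_1,q_2$ share a cone.

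So $\mathcal M$ is an algebra, the Mumford degeneration of $\bar Y$. It is free over $S$, with central fibre $\mathbb V_{n'}$ over $K$. Inverting the monomials of $S$ turns it into a relative torus. Therefore $\operatorname{Jac}(\mathcal M)$ contains a monomial.

Let $\mathcal O$ be the completion of $\mathcal M$ at the vertex of the central fibre. Each $\tau_{ij}=x_i/b_{ij}$ lies in its maximal ideal. So for a fixed generic $Q$, Lemma 3.1 shows that $\theta_{q,Q}$ is $x^q$ times a unit of $\mathcal O$. By Corollary 3.3, $\vartheta_q\mapsto\theta_{q,Q}$ defines a local $R'$-algebra homomorphism
$$(\widehat A'_{\mathfrak q_0})^{\wedge}\longrightarrow\mathcal O .$$

It is surjective, because the residue fields agree and the maximal ideal of $\mathcal O$ is generated by $G$ and the $x_i$. Modulo $G$, both rings are the completed local ring of the vertex over $K$. A surjection between isomorphic Noetherian rings is injective, so the map is bijective modulo $G$. Since $\mathcal O$ is flat over $S$, Nakayama's lemma shows that it is bijective.

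The Jacobian ideal modulo the $N$th power of a maximal ideal depends only on the algebra modulo the $(N+1)$st power. So our monomial lies in $(\mathcal J+\mathfrak q_0^N)\widehat A'_{\mathfrak q_0}$ for all $N$, and Krull's theorem applies again. ∎

### 4.3. The generic fibre

**Proposition 4.3.** $\mathcal J\cap\widehat R'\ne0$.

*Proof.* Otherwise there is a prime $\mathfrak p\supset\mathcal J$ with $\mathfrak p\cap\widehat R'=0$. By Lemma 4.1, every prime containing $\mathfrak p$ and $G$ contains all the $\vartheta_i$. So the $\vartheta_i$ are nilpotent modulo $\mathfrak p+G\widehat A'$, and $\widehat A'/(\mathfrak p+G\widehat A')$ is finite over $R'/G$. By completeness, $\widehat A'/\mathfrak p$ is a finite extension of $\widehat R'$ [Ma, Theorem 8.4].

Hence some prime containing $\mathfrak p$ lies over $G\widehat R'$. It contains all the $\vartheta_i$, so it is $\mathfrak q_0$. By Lemma 4.2, $\mathfrak p$ contains a monomial of $R'$, a contradiction. ∎

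*Proof of Theorem 0.1(2).* Take a nonzero element of $\mathcal J\cap\widehat R'$. Let $g'$ be one of its nonzero homogeneous components, of weight $\lambda$. The ideals $\operatorname{Jac}(A'_N)$ are graded, so they contain $g'$. By $(\dagger)$, the map $\pi_*$ merges no terms of $g'$. So $g=\pi_*g'$ is a well-defined nonzero element of $\widehat R$.

Let $I$ and $I'$ be as in (3.2). The weight spaces of $A'_{I'}$ are finite-dimensional. So in any given weight, the map $A'_{I'}\to A'_{I'+G^N}$ is bijective for large $N$. Its target is a quotient of $A'_N$. It follows that the $\vartheta_i$ generate $A'_{I'}$ and, taking the weight $\lambda$, that $g'\in\operatorname{Jac}(A'_{I'})$. The base change (3.2) gives $g\in\operatorname{Jac}(A_I)$. ∎

## 5. Extension over boundary strata

We return to $Y$. Fix $\max(n,3)$ theta functions generating $\Bbbk[\mathbb V_n]$. Take the $\vartheta_{v_i}$ if $n\ge3$, and add $(st,0)$ to these if $n=2$. If $n=1$, take $s+t$, $st$ and $s^2t$. The finiteness argument below, through weights, follows the idea of [GHK, §6].

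*Proof of Theorem 0.2.* Call $I$ *good* if (1.4) is finite modulo $I$ and the chosen functions generate $A_I$. Associativity is then automatic, since it holds modulo every $I+\mathfrak m^N$.

Any ideal containing a good ideal is good. So is the intersection of two good ideals $I_1,I_2$. Finiteness is clear, and if $A^0$ is the subalgebra of $A=A_{I_1\cap I_2}$ generated by the chosen functions, then
$$A=A^0+I_1A=A^0+I_1(A^0+I_2A)=A^0.$$
By the Artin–Rees lemma, $(J_1\cap J_2)^N\supset J_1^N\cap J_2^{N'}$ for large $N'$. So the radical monomial ideals with all powers good are closed under intersection. They are finite in number and include $\mathfrak m$, so there is a smallest one, $J$.

Let $\sigma_P\cap L_0^\perp$ be a face, with $L_0\ge0$ on $\sigma_P$. In the two cases of the theorem there is a divisor $W=\sum\alpha_iD_i$, with all $\alpha_i>0$, that is positive on each $[D_i]$ in the face:

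- If $(D_i\cdot D_j)$ is not negative semi-definite, take $L_0=0$ and approximate a Perron–Frobenius eigenvector of this matrix.
- If the face omits $[D_1]$, take $\alpha_1\gg\dots\gg\alpha_n$.

For large $c$, the divisor $L=cL_0+W$ is positive on every $D_i$.

Pass to the geometric generic fibre of the family obtained by moving the centres of $p$, and contract the toric blowup there. On this surface $L_0$ is still nef and the classes in $P_0$ are still effective. By $(*)$, every curve meets the boundary. So $L$ is positive on every curve and $L^2>0$, and $L$ is ample. Thus only finitely many classes in $P_0$ have $L$-degree below a given bound.

Suppose $\sqrt I$ contains the complement of the face, so that $L_0$ is bounded on $P\setminus I$. If $z^C\vartheta_q$ has weight $\lambda$, then $L\cdot C\le cL_0\cdot C+\sum\alpha_i\lambda_i$. Hence the span of the $z^C\vartheta_q$ with $C\in P_0\setminus I$ has finite-dimensional weight spaces.

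By (1.5), rule (1.4) is therefore finite modulo $I$, and this span is a subalgebra. The chosen functions generate it over $\Bbbk[P_0]$ modulo every power of the ideal $P_0\setminus\{0\}$, hence in every weight. So $I$ is good. ∎

## 6. Smoothing the dual cusp

Let $\Bbbk=\mathbb C$ and let $D$ be negative definite. Contracting $(-1)$-curves in $D$, we may assume that all $d_i\le-2$.

We recall the classical description of the dual cusp ([H, §2], [L, III.2]). The universal cover of $B\setminus\{0\}$ is an open strictly convex cone $\mathcal C\subset\mathbb R^2$, with deck group $\Gamma\subset SL_2(\mathbb Z)$. Holomorphic germs at the dual cusp are the convergent $\Gamma$-invariant Fourier series with exponents in $(\mathcal C\cap\mathbb Z^2)\cup\{0\}$. The completed local ring is the ring $\mathbb C[[\mathcal C]]^\Gamma$ of all such formal series [FK]. It has a topological basis of orbit sums, indexed by $B(\mathbb Z)$.

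As in [GHK, §7], we find this cusp over the stratum of the boundary classes. We reach that stratum by localizing the formal family, so no series has to be shown to converge.

*Proof of Theorem 0.3.* Let $H$ be ample, and choose $L=H+\sum\alpha_iD_i$ orthogonal to all the $D_i$. Negative definiteness gives $\alpha_i>0$. So $L$ is nef, and is positive on every $\mathbb A^1$-class. Choose $\sigma_P$ on which $L\ge0$, and now let $J=\{C\in P:L\cdot C>0\}$. The ring $\widehat R/J\widehat R$ is a domain; call its fraction field $K$. The ring $\widehat A=\varprojlim A_{\mathfrak m^N}$ is Noetherian and flat over $\widehat R$.

*Step 1: multiplication modulo $J$.* Modulo $J$, broken lines are straight. Those for $q$ with a given endpoint correspond to the lifts of $q$ to $\mathcal C$, and their classes are combinations of the $[D_i]$. Let $\phi(q)\in\sum\mathbb Q[D_i]$ be the unique class of weight $w(q)$. By (1.5),
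$$\vartheta_{q_1}\vartheta_{q_2}\equiv\sum_q n^q_{q_1q_2}\,z^{\phi(q_1)+\phi(q_2)-\phi(q)}\,\vartheta_q \pmod J.\tag{6.1}$$
Here $n^q_{q_1q_2}$ counts the ways of writing a fixed lift of $q$ as a sum of lifts of $q_1$ and $q_2$. These numbers are the structure constants of the orbit sums.

*Step 2: the local ring along the cusp section.* Let $|q|$ be the sum of the coordinates of $w(q)$. Since $d_i\le-2$, this function is concave on $\mathcal C$. Let $F^c\subset\widehat A/J\widehat A$ be the closed span of the $\vartheta_q$ with $|q|\ge c$. By (6.1), $F^cF^{c'}\subset F^{c+c'}$.

The ring $\Bbbk[\mathbb V_n]$ is graded by $|q|$, and the generators chosen in §5 have degree at most $3$. Hence $F^{3c}=((F^1)^c\cap F^{3c})+\mathfrak mF^{3c}$. Nakayama's lemma gives
$$F^{3c}\subset(F^1)^c\subset F^c .$$
Similarly, those generators generate the ideal $F^1$.

Let $\mathfrak q\subset\widehat A$ be the preimage of $F^1$. It is a prime lying over $J\widehat R$. Write $\widehat A$ as a ring of restricted power series $\widehat R\langle T\rangle$ modulo relations $h$, with the variables $T$ mapping to the generators. Then
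$$(\widehat A_{\mathfrak q})^\wedge=(\widehat R_{J\widehat R})^\wedge[[T]]/(h).$$
This ring is flat over $(\widehat R_{J\widehat R})^\wedge$. By the inclusions above, its closed fibre is $\prod_qK\vartheta_q$ with multiplication (6.1). By Theorem 0.1(2), its ideal of Jacobian minors contains a nonzero $g\in\widehat R$.

*Step 3: restriction to an arc.* Dominate $\widehat R_{J\widehat R}$ by a discrete valuation ring of its fraction field, complete, and enlarge the residue field. This gives an injective local homomorphism $\widehat R_{J\widehat R}\to K'[[t]]$, with $K'$ algebraically closed and of the same cardinality as $\mathbb C$.

The ring $K'[[t,T]]/(h)$ is flat over $K'[[t]]$, since relations among the reductions of the $h$ still lift. Its Jacobian ideal contains a power of $t$. Over $K'$ we can rescale $\vartheta_q$ by $z^{-\phi(q)}$, so by (6.1) its closed fibre is $K'[[\mathcal C]]^\Gamma$. An abstract isomorphism $K'\cong\mathbb C$ turns it into a formal deformation of the dual cusp whose singular locus is killed by a power of $t$.

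This deformation is induced by a formal arc in the base of the semi-universal deformation [Gr]. The relative singular locus is finite over that base. If no nearby fibre were smooth, the zeroth Fitting ideal of its direct image would be nilpotent, and so would vanish on the arc. But on the arc this ideal contains a power of $t$. So the dual cusp is smoothable. ∎
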